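\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pq}{\frac{\mathbf{p}}{q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BA}{\operatorname{BA}}
\newcommand{\covol}{\operatorname{covol}}

\title{Rational Approximation on Spheres by Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Dirichlet theorem of Kleinbock and Merrill for rational points on the unit sphere $S^n$, in its uniform version and with an explicit constant. We take the rational point that best approximates a point inside the ball and compare it with its reflections. The comparison produces a lattice packing of balls, and the theorem follows because a packing has density at most one. No dynamics, reduction theory or theorem on small zeros of quadratic forms is used. We also include elementary proofs of the accompanying Khintchine theorem and of the thickness of the set of badly approximable points.
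\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Intrinsic Diophantine approximation asks how closely a point of a variety can be approached by rational points of the same variety, in terms of their denominators. The basic example is the unit sphere $S^n\subset\R^{n+1}$, $n\ge1$. We write its rational points as $\bp/q$ with $\bp\in\Z^{n+1}$ and $q\in\N$, and denote the Euclidean norm by $|\cdot|$. Given $\phi:\N\to(0,\infty)$, let $A(\phi,S^n)$ be the set of $\alpha\in S^n$ for which
$$
\left|\alpha-\pq\right|<\phi(q),\qquad \pq\in S^n,
$$
has infinitely many solutions $(\bp,q)$. As in \cite{KM}, pairs are counted, so rational points belong to $A(\phi,S^n)$ trivially.

Approximation of points on the circle was treated by Hlawka \cite{H} and Fukshansky \cite{F}. For general $n$, rates weaker than the optimal one were found by Schmutz \cite{Schmutz} and by Ghosh, Gorodnik and Nevo \cite{GGN}. Kleinbock and Merrill \cite{KM} then proved the sharp analogue of Dirichlet's theorem: the rate $C/q$ is attained at every point. They pass to a flow on a quotient of $\operatorname{SO}(n+1,1)$ and apply reduction theory and a compactness criterion, which leaves $C$ ineffective. See \cite{FKMS} for general quadrics.

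Simpler proofs have appeared since. Moshchevitin treated $S^2$ in \cite{M1} and ellipsoids of any dimension in \cite{M2}. The latter proof combines a Lorentz transformation of $\R^{n+2}$ with Minkowski's theorem on successive minima and Cassels' theorem \cite{C} on small zeros of quadratic forms. The shortest earlier proof we know is due to Gaudron \cite[\S2]{G}, who applies the same transformation and then a small zeros theorem of Gaudron and R\'emond \cite{GR}. In both \cite{M2} and \cite{G} the main step, the existence of a short integer vector on the light cone, rests on the quoted theorem.

In Euclidean space, Dirichlet's theorem takes only a comparison of volumes. The purpose of this paper is to show that one comparison of volumes is also enough on the sphere.

\subsection{Statement of results}
Define $c=c(n)$ by
\begin{equation}\label{eq:c}
1/c=\text{the volume of a ball of radius $1/2$ in $\R^{n+1}$}.
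\end{equation}
Such a ball fits in the unit cube, so $c>1$. Our main goal is the following statement.

\begin{Thm}\label{dirichlet}
For every $\alpha\in S^n$ and every real $N\ge1$ there is $\bp/q\in S^n$ with
$$
q\le N\qquad\text{and}\qquad\left|\alpha-\pq\right|<\frac{4c}{\sqrt{qN}}\,.
$$
Consequently $|\alpha-\bp/q|<4c/q$ for infinitely many $(\bp,q)$ with $\bp/q\in S^n$.
\end{Thm}

The supremum norm used in \cite{KM} is at most the Euclidean norm, so this contains Theorems 4.1 and 1.1 of \cite{KM}, with $C=4c$.

Two companion results, Theorems 1.2 and 1.3 of \cite{KM}, can be proved without dynamics as well. Neither depends on the choice of norm. Let $\BA(S^n)$ be the set of {\sl badly approximable} points, that is, of $\alpha\in S^n$ with $\inf_{\bp/q\in S^n}q\,|\alpha-\bp/q|>0$.

\begin{Thm}\label{bad}
Every nonempty open subset of $S^n$ meets $\BA(S^n)$ in a set of Hausdorff dimension $n$.
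\end{Thm}

\begin{Thm}\label{khintchine}
Let $\phi:\N\to(0,\infty)$ be non-increasing. Then $A(\phi,S^n)$ is Lebesgue null if $\sum_k k^{n-1}\phi(k)^n$ converges, and has full measure otherwise.
\end{Thm}

In \cite{KM} the last theorem is proved when $k\phi(k)$ is non-increasing, and it is noted there that the method of ubiquity gives the form above; see also \cite{Dr,FKMS}. We claim no new idea for Theorems \ref{bad} and \ref{khintchine}. The first uses a Cantor set version of Schmidt's argument \cite{Schmidt}; compare the treatment of quadrics by Kleinbock and de Saxc\'e \cite{KS}. The second is deduced from Theorem \ref{dirichlet} by the method of Sullivan \cite{Su} and of Beresnevich, Dickinson and Velani \cite{BDV}.

\medskip

To prove Theorem \ref{dirichlet} we push $\alpha$ into the ball by a distance of order $1/N$. The two required inequalities then merge into one.

\begin{Thm}\label{interior}
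For every $\bz\in\R^{n+1}$ with $|\bz|<1$ there is $\bp/q\in S^n$ with
$$
q\left|\bz-\pq\right|^2\le c\,\big(1-|\bz|^2\big).
$$
\end{Thm}

This is an explicit form of \cite[Corollary 3.5]{KM}, written in the ball model of hyperbolic space. The idea of taking a minimal rational point of a quadric and comparing it with the other ends of rational chords is that of Cassels \cite{C}, developed by Davenport \cite{D} and by Birch and Davenport \cite{BD}. The lattice $\Lambda$ below is a copy of the quotient $\Z^{n+2}/\Z(\bp,q)$, and such quotients are used in \cite{GR}. What we add is the observation that, for the quantity $q|\bz-\bp/q|^2$, the comparison is an exact identity in $\R^{n+1}$ (Lemma \ref{distance}). It takes the place of both the Lorentz transformation and the estimates inside the small zeros theorems.

\subsection{Outline of the Paper}
Theorem \ref{interior} is proved in \S\ref{reflections}, and Theorem \ref{dirichlet} is deduced from it in \S\ref{dt}. These two parts are the whole proof of the main theorem. Theorems \ref{bad} and \ref{khintchine} are proved in \S\ref{bdd} and \S\ref{kt}. In \S\ref{further} we comment on ellipsoids and on the constant.

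\section{Reflections and lattice packings}\label{reflections}

Let $\br=\bp/q\in S^n$ be in lowest terms. Then $\br$ has order $q$ modulo $\Z^{n+1}$, so
$$
\Lambda:=\Z^{n+1}+\Z\br
$$
is a lattice of covolume $1/q$. For $\by\ne0$, the reflection of $\br$ in the hyperplane $\by^\perp$ is
$$
\br_\by:=\br-\frac{2\,\br\cdot\by}{|\by|^2}\,\by\ \in S^n.
$$
We compute a denominator of this point and its distance to a given point.

\begin{Lemma}\label{denominator}
If $\by\in\Lambda\smallsetminus\{0\}$, then $q|\by|^2\in\N$ and $q|\by|^2\,\br_\by\in\Z^{n+1}$.
\end{Lemma}

\begin{proof}
Write $\by=\ba+b\br$ with $\ba\in\Z^{n+1}$ and $b\in\Z$. Since $|\br|=1$ and $q\br=\bp$,
\begin{align*}
q|\by|^2&=q|\ba|^2+2b\,\ba\cdot\bp+qb^2,\\
q|\by|^2\,\br_\by&=\big(|\by|^2-2b\,\br\cdot\by\big)\bp-2(\bp\cdot\by)\ba
=\big(|\ba|^2-b^2\big)\bp-2(\ba\cdot\bp+bq)\ba.\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{distance}
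Let $|\bz|<1$. There is a linear map $T$ of $\R^{n+1}$ such that
$$
|\by|\,|\br_\by-\bz|=|T\by|\,|\br-\bz|\quad\text{for all }\by\ne0,
\qquad\text{and}\qquad
\det T=\frac{|\bz|^2-1}{|\br-\bz|^2}\,.
$$
\end{Lemma}

\begin{proof}
Put $\bu=\br-\bz$ and $T\by=\by-2(\br\cdot\by)\bu/|\bu|^2$. With $s=2\,\br\cdot\by$,
$$
|\by|^2\left|\bu-\frac{s\by}{|\by|^2}\right|^2
=|\by|^2|\bu|^2-2s\,\bu\cdot\by+s^2
=|\bu|^2\left|\by-\frac{s\bu}{|\bu|^2}\right|^2,
$$
which is the first claim. As $T$ is the identity plus a map of rank one,
\[
\det T=1-\frac{2\,\br\cdot\bu}{|\bu|^2}=\frac{|\br-\bu|^2-1}{|\bu|^2}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{interior}]
Choose $(\bp,q)$ with $\br=\bp/q\in S^n$ so that $q|\br-\bz|^2$ is least. The minimum exists because this quantity is at least $q(1-|\bz|)^2$ and each $q$ admits finitely many $\bp$. The minimizing fraction is necessarily in lowest terms. For every nonzero $\by\in\Lambda$, Lemma \ref{denominator} shows that $\br_\by$ is a competitor with denominator $q|\by|^2$. By Lemma \ref{distance},
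$$
q|\br-\bz|^2\le q|\by|^2\,|\br_\by-\bz|^2=q|\br-\bz|^2\,|T\by|^2,
$$
that is, $|T\by|\ge1$. So the open balls of radius $1/2$ centered at the points of the lattice $T\Lambda$ are disjoint, and the volume of one of them is at most the covolume:
\[
\frac1c\le\covol(T\Lambda)=\frac{|\det T|}{q}=\frac{1-|\bz|^2}{q|\br-\bz|^2}\,.\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{dirichlet}, \ref{bad} and \ref{khintchine}}

\subsection{Dirichlet's Theorem}\label{dt}
It remains to choose the point $\bz$.

\begin{proof}[Proof of Theorem \ref{dirichlet}]
If $N\le2c$, take $q=1$ and $\bp=(1,0,\dots,0)$. Then $|\alpha-\bp|\le2<4c/\sqrt N$.

If $N>2c$, put $\ve=2c/N$ and $\bz=(1-\ve)\alpha$. Theorem \ref{interior} gives $\br=\bp/q\in S^n$ with
$$
q|\br-\bz|^2<2c\ve=N\ve^2.
$$
Since $|\br-\bz|\ge1-|\bz|=\ve=|\alpha-\bz|$, it follows that $q<N$ and
$$
|\alpha-\br|\le2|\br-\bz|<2\ve\sqrt{N/q}=\frac{4c}{\sqrt{qN}}\,.
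$$

For the last assertion, note that this bound is at most both $4c/q$ and $4c/\sqrt N$. If $\alpha$ is irrational, letting $N\to\infty$ therefore gives infinitely many distinct approximants. If $\alpha$ is rational, use its own representations $\bp/q$.
\end{proof}

\subsection{Badly approximable points}\label{bdd}
From now on $B(\bx,\rho)$ is the set of points of $S^n$ at Euclidean distance at most $\rho$ from $\bx\in S^n$, and $\lambda$ is the normalized Lebesgue measure on $S^n$. Constants implied by $\ll$ and $\asymp$ depend only on $n$. Thus $\lambda(B(\bx,\rho))\asymp\min(\rho,1)^n$.

For $N\ge1$ let $R_N$ be the set of points $\bp/q\in S^n$ with $q\le N$. Distinct points of $R_N$ are more than $1/N$ apart, because
\begin{equation}\label{eq:sep}
\left|\pq-\frac{\bp'}{q'}\right|^2=\frac{2(qq'-\bp\cdot\bp')}{qq'}\ge\frac2{qq'}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{bad}]
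Let $\beta>0$ be small and $\rho\le1$. By comparing measures, a maximal subset of $B(\bx,\rho/2)$ with mutual distances greater than $4\beta\rho$ has more than $\eta\beta^{-n}$ elements, where $\eta=\eta(n)>0$. Put $M=\lfloor\eta\beta^{-n}\rfloor$. Then $B(\bx,\rho)$ contains $M+1$ balls of radius $\beta\rho$ that are more than $2\beta\rho$ apart.

Take any ball of radius $\rho_0\le1/4$ as the ball of level $0$, and put $\rho_k=\beta^k\rho_0$ and $N_k=1/(4\rho_k)$. Inside each ball $B(\bx,\rho_k)$ of level $k$, choose $M+1$ balls as above. By \eqref{eq:sep}, $B(\bx,2\rho_k)$ contains at most one point of $R_{N_k}$. Hence at most one of the chosen balls comes within $\rho_{k+1}$ of $R_{N_k}$. Keep $M$ of the others as balls of level $k+1$, and let $K$ be the resulting Cantor set.

Let $\alpha\in K$ and $\bp/q\in S^n$, and take the least $k$ with $q\le N_k$. Then $|\alpha-\bp/q|>\rho_{k+1}$. This is at least $\rho_1/q$ if $k=0$, and equals $\beta^2/(4N_{k-1})>\beta^2/(4q)$ otherwise. So $K\subset\BA(S^n)$.

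Give each ball of level $k$ the mass $M^{-k}$, and let $s=\log M/\log(1/\beta)$. A set of diameter $d\in[\rho_{k+1},\rho_k)$ meets at most one ball of level $k$, so its mass is at most $M^{-k}\le(d/\rho_1)^s$. Summing over a cover of $K$ shows that $\dim K\ge s$. Finally, $s\to n$ as $\beta\to0$.
\end{proof}

\subsection{Khintchine's Theorem}\label{kt}
The balls of radius $1/(2N)$ about the points of $R_N$ are disjoint, so
\begin{equation}\label{eq:count}
\#\big(R_N\cap B(\bx,\rho)\big)\ll1+(N\rho)^n.
\end{equation}
Theorem \ref{dirichlet} provides the matching lower bound.

\begin{Lemma}\label{many}
If $B=B(\bx,\rho)$ and $\rho\le1$, then $\#(R_{2^j}\cap B)\asymp(2^j\rho)^n$ for all sufficiently large $j$.
\end{Lemma}

\begin{proof}
Apply Theorem \ref{dirichlet} with $N=2^j$ to the points of $B(\bx,\rho/2)$. For large $j$ the approximants lie in $B$, and comparing measures gives
$$
\rho^n\ll\sum_{\bp/q\in R_{2^j}\cap B}(2^jq)^{-n/2},
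$$
with fractions in lowest terms. By \eqref{eq:count}, the terms with $q\le2^{j-m}$ contribute
$$
\ll\sum_{i=0}^{j-m}\big(1+(2^i\rho)^n\big)2^{-(i+j)n/2}\ll2^{-jn/2}+2^{-mn/2}\rho^n.
$$
For a suitable $m=m(n)$ and all large $j$, this contribution is at most half of the sum. Each remaining term is $\ll2^{-jn}$, so there are $\gg(2^j\rho)^n$ of them. The upper bound follows from \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{khintchine}]
As $\phi$ is monotone, the series in the theorem converges if and only if $\sum_j2^{jn}\phi(2^j)^n$ does. Each point of $A(\phi,S^n)$ lies within $\phi(2^j)$ of $R_{2^{j+1}}$ for infinitely many $j$. By \eqref{eq:count} this neighborhood has measure $\ll2^{jn}\phi(2^j)^n$, so the Borel--Cantelli Lemma settles the convergence case.

Suppose the series diverges. Put $\psi_j=\frac12\min\big(\phi(2^j),2^{-j}\big)$ and $a_j=(2^j\psi_j)^n$, so that $\sum a_j=\infty$. Fix $B=B(\bx,\rho)$ with $\rho\le1$, and for large $j$ let
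$$
E_j=\bigcup_{\br\in R_{2^j}\cap B}B(\br,\psi_j)\ \subset B(\bx,2\rho).
$$
The union is disjoint, so $\lambda(E_j)\asymp\rho^na_j$ by Lemma \ref{many}. If $i\le j$, then $\psi_j\le\psi_i$, and by \eqref{eq:count} each ball of $E_i$ meets $\ll1+(2^j\psi_i)^n$ balls of $E_j$. Hence
$$
\lambda(E_i\cap E_j)\ll(2^i\rho)^n\big(1+(2^j\psi_i)^n\big)\psi_j^n
=\rho^n\big(2^{-(j-i)n}a_j+a_ia_j\big).
$$
Let the indices range over $[J,J']$ with $J$ large, and let $\sigma=\sum_{j=J}^{J'}a_j$. The Cauchy--Schwarz inequality gives
$$
\lambda\Big(\bigcup_jE_j\Big)\ge\frac{\big(\sum_j\lambda(E_j)\big)^2}{\sum_{i,j}\lambda(E_i\cap E_j)}\gg\frac{\rho^n\sigma^2}{\sigma+\sigma^2}\,.
$$
Letting $J'\to\infty$ and then $J\to\infty$, we get $\lambda(\limsup E_j)\gg\rho^n$.

Since $\psi_j\to0$ and $\psi_j<\phi(q)$ for $q\le2^j$, we have $\limsup E_j\subset A(\phi,S^n)$. Thus $A(\phi,S^n)$ fills a fixed positive proportion of every ball $B(\bx,2\rho)$. Its complement has no density points, and is null by Lebesgue's density theorem.
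\end{proof}

\subsection{Further remarks}\label{further}
The Hausdorff measure version of Khintchine's theorem is derived in \cite[\S4.4]{KM} from Theorem \ref{khintchine}, the bound $\#R_N\ll N^n$ and the mass transference principle \cite{BV}. That derivation involves no dynamics, and we do not repeat it. The bound on $\#R_N$ is a case of \eqref{eq:count}.

The argument of \S\ref{reflections} also applies to ellipsoids. Let $f$ be a positive definite quadratic form on $\R^{n+1}$ with integral matrix, and suppose that $\{f=1\}$ has a rational point. Read $|\bx|^2$ as $f(\bx)$ and the dot product as the associated bilinear form. The two lemmas are unchanged, and $\Lambda$ has covolume $\sqrt{\det f}/q$. By the definition of Hermite's constant $\gamma_{n+1}$, a lattice with no nonzero vector shorter than $1$ has covolume at least $\gamma_{n+1}^{-(n+1)/2}$. So Theorem \ref{interior} holds on $\{f=1\}$ with $c$ replaced by
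$$
c_f=\gamma_{n+1}^{(n+1)/2}\sqrt{\det f}.
$$
Given $\alpha$ with $f(\alpha)=1$ and $N\ge2c_f$, apply it to $\bz=t\alpha$, where $t=(N-c_f)/(N+c_f)$. Since $f(\br-\bz)=(1-t)^2+tf(\alpha-\br)$ and $c_f(1-t^2)=N(1-t)^2$, we obtain a rational point $\br=\bp/q$ of the ellipsoid with $q\le N$ and
$$
f(\alpha-\br)\le\frac{(1-t)^2}{t}\cdot\frac{N-q}{q}
=\frac{4c_f^2\,(N-q)}{q\,(N^2-c_f^2)}<\frac{16}{3}\cdot\frac{c_f^2}{qN}\,.
$$
In \cite[Theorem 1.1]{G} this estimate is proved for $N\ge2^{(n+1)/2}c_f$, with $2^{n+1}\sqrt8$ in place of $16/3$. The direct argument therefore also saves a factor exponential in the dimension.

\begin{thebibliography}{99}

\bibitem{BDV} V. Beresnevich, D. Dickinson and S. Velani, \emph{Measure theoretic laws for lim sup sets}, Mem. Amer. Math. Soc. \textbf{179} (2006), no. 846.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. \textbf{164} (2006), 971--992.

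\bibitem{BD} B. J. Birch and H. Davenport, \emph{Quadratic equations in several variables}, Proc. Cambridge Philos. Soc. \textbf{54} (1958), 135--138.

\bibitem{C} J. W. S. Cassels, \emph{Bounds for the least solutions of homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. \textbf{51} (1955), 262--264.

\bibitem{D} H. Davenport, \emph{Note on a theorem of Cassels}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 539--540.

\bibitem{Dr} C. Dru\c{t}u, \emph{Diophantine approximation on rational quadrics}, Math. Ann. \textbf{333} (2005), 405--469.

\bibitem{FKMS} L. Fishman, D. Kleinbock, K. Merrill and D. Simmons, \emph{Intrinsic Diophantine approximation on quadric hypersurfaces}, J. Eur. Math. Soc. \textbf{24} (2022), 1045--1101.

\bibitem{F} L. Fukshansky, \emph{On similarity classes of well-rounded sublattices of $\Z^2$}, J. Number Theory \textbf{129} (2009), 2530--2556.

\bibitem{G} \'E. Gaudron, \emph{Adelic approximation on spheres}, arXiv:2403.11714 (2024).

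\bibitem{GR} \'E. Gaudron and G. R\'emond, \emph{Espaces ad\'eliques quadratiques}, Math. Proc. Cambridge Philos. Soc. \textbf{162} (2017), 211--247.

\bibitem{GGN} A. Ghosh, A. Gorodnik and A. Nevo, \emph{Diophantine approximation and automorphic spectrum}, Int. Math. Res. Not. (2013), no. 21, 5002--5058.

\bibitem{H} E. Hlawka, \emph{Approximation von Irrationalzahlen und pythagor\"aische Tripel}, Bonner Math. Schriften \textbf{121} (1980), 1--32.

\bibitem{KM} D. Kleinbock and K. Merrill, \emph{Rational approximation on spheres}, Israel J. Math. \textbf{209} (2015), 293--322. Statement numbers refer to arXiv:1301.0989.

\bibitem{KS} D. Kleinbock and N. de Saxc\'e, \emph{Rational approximation on quadrics: a simplex lemma and its consequences}, arXiv:1808.07070 (2018).

\bibitem{M1} N. Moshchevitin, \emph{\"Uber die rationalen Punkte auf der Sph\"are}, Monatsh. Math. \textbf{179} (2016), 105--112.

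\bibitem{M2} N. Moshchevitin, \emph{Eine Bemerkung \"uber positiv definite quadratische Formen und rationale Punkte}, arXiv:1510.06214 (2015).

\bibitem{Schmidt} W. M. Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. \textbf{123} (1966), 178--199.

\bibitem{Schmutz} E. Schmutz, \emph{Rational points on the unit sphere}, Cent. Eur. J. Math. \textbf{6} (2008), 482--487.

\bibitem{Su} D. Sullivan, \emph{Disjoint spheres, approximation by imaginary quadratic numbers, and the logarithm law for geodesics}, Acta Math. \textbf{149} (1982), 215--237.

\end{thebibliography}

\end{document}
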